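# Glueball softening and slow thermalization driven by dark radiation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study glueballs in the holographic super Yang-Mills theory with a negative four dimensional cosmological constant $\lambda$ and dark radiation. Let $c$ be the density of the dark radiation in units of its critical value. For $c>0$ the only known level was the lowest one, through the fit $m_0^2\approx4|\lambda|(1-c)$ to numerical WKB data. We treat the same eigenvalue problem without the WKB approximation. The fit is shown to be a strict lower bound, and an explicit upper bound lies within 3.3 percent of it in mass. All the excited levels are bounded on both sides, uniformly in the confinement phase. Near the transition we obtain the whole spectrum, $m_n^2\simeq|\lambda|(n+2)^2(1-c)$, together with its next correction. Above the transition there is no normalizable state. There are instead quasi-normal frequencies approaching $-2\pi iT(n+2)$, and one much slower mode with the rate $\Gamma\simeq8\pi^3T^3/[(\pi-2\log2)|\lambda|]$. We also prove that the Regge tension of the rotating closed string vanishes linearly in $1-c$.

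## 1 Introduction

Holography gives access to the strongly coupled super Yang-Mills (SYM) theory in a Friedmann-Robertson-Walker (FRW) space-time [1, 2, 3]. The dual geometry has two parameters, the boundary cosmological constant $\lambda$ and the dark radiation $C$. When the scale factor is treated as slowly varying, negative $\lambda$ gives a confinement phase, which ends at a critical value of $C$. We write $c$ for the ratio of $C$ to this value.

Ghoroku, Ishihara, Nakamura and Toyoda [4] examined this transition through the glueballs. They solved the fluctuation equation at $c=0$. For $0<c<1$ they computed the lowest mass numerically in the WKB approximation and fitted it by $4\sqrt{1-c}$, in units with $|\lambda|=4$. They also fitted the tension of rotating closed strings by a multiple of $1-c$, and suggested that the glueballs become quasi-normal modes for $c>1$. Later work on this background concerns chiral symmetry [5], entanglement [6], and the shift of the critical line for time dependent $\lambda$ [7]. We know of no later treatment of its glueballs.

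It thus remained open whether the fitted laws are true, how the excited states behave, and how fast the fluctuations decay after the transition. We answer these questions analytically. Put $\epsilon=1-c$ and $|\lambda|=4$.

* For all $0<c<1$, the lowest mass satisfies
$$16\epsilon<m_0^2<16\epsilon\Big(1+\frac{c\,\epsilon}{2+4\epsilon+\epsilon^2}\Big).$$
* Every level $n=0,1,\dots$ decreases strictly with $c$, and for all $0\le c<1$
$$\tfrac{4\sqrt2}{3}\big(n+\tfrac32\big)\sqrt\epsilon\le m_n\le2\big(n+\tfrac{10}3\big)\sqrt\epsilon .$$
* As $c\uparrow1$, $m_n^2=4(n+2)^2\epsilon+O(\epsilon^2)$, with the $\epsilon^2$ term given in closed form. The mass ratios tend to $2:3:4:\cdots$.
* As $c\downarrow1$, the quasi-normal frequency nearest the origin is purely imaginary and of order $T^3$, where $T$ is the temperature.

The leading critical laws extend to the whole critical line of [7].

The tools are classical. We use comparison with a positive trial function, the maximum principle argument of Ahlfors [8], and a matching of inner and outer regions of the kind familiar from near-extremal black holes [9].

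Section 2 fixes the background and the equation. Section 3 gives the bounds in the confinement phase, and Section 4 treats the two sides of the critical point. Rotating strings are studied in Section 5, and Section 6 is a summary. A convergence proof and some integrals are in the appendices.

## 2 Gravity dual and the glueball equation

### 2.1 Background

We use the solution of [1, 4] with constant $\lambda<0$ and hyperbolic three-space. In the notation of [4] we set $R=r_0=1$, so that $|\lambda|=4$ and $c=\tilde c_0=b_0^4$. Define
$$x=r^2,\quad y=\log r,\quad s=1+x,\quad P=s^2-c,\quad Q=s^2+c .$$
The metric is
$$ds^2=-N^2dt^2+a_0^2\rho^2ds^2_{H^3}+dy^2+d\Omega_5^2,\qquad \rho^2=\frac Qx,\quad N=\frac{P}{\sqrt{xQ}}. \tag{2.1}$$
The functions $\bar A$ and $\bar n$ of [4] are $\rho/r$ and $N/r$. The Friedmann equation $\dot a_0^2=1-4a_0^2$ gives $a_0\le1/2$. We vary $c$ at fixed $a_0$.

For $c<1$ there are two boundaries, $x=0$ and $x=\infty$. For $c>1$, $N$ vanishes at $x_H=\sqrt c-1$. The temperature used in [4] is $2\pi T=\partial_yN|_{x_H}$, that is,
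$$(2\pi T)^2=8x_H. \tag{2.2}$$

**Identities for $0\le c<1$.** Put $h=\rho^{-2}$, $X=\partial_y\log\rho$ and $Y=\partial_y\log N$. From $\rho^2=x+2+(1+c)/x$ we get
$$\rho^2\ge2+2\sqrt{1+c},\qquad X^2=1-4h-4ch^2,\qquad\partial_yX=4h+8ch^2. \tag{2.3}$$
Thus $|X|<1$. Also $|Y|<1$, because
$$1+Y=\frac{2xs(2Q-P)}{PQ},\qquad1-Y=\frac{2\,[(s-c)^3+c\epsilon(3s-c)]}{PQ}.$$

By (2.3), both $\partial_y\rho$ and $\rho+2c/\rho$ solve $\partial_y^2f=(1-12ch^2)f$. Since $(1+c)N=\rho+2c/\rho+c\,\partial_y\rho$, we obtain
$$\partial_y^2N=KN,\qquad K=1-12ch^2,\qquad K_0\equiv6\sqrt2-8<K\le1. \tag{2.4}$$
The lower bound on $K$ follows from the first relation in (2.3).

### 2.2 Fluctuation equation

The $2^{++}$ glueball is the transverse traceless graviton, which obeys the massless scalar equation. As in [4], we freeze $a_0$ and take zero spatial momentum. For the time dependence $e^{-imt}$ the equation is
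$$-4(p\phi')'=m^2w\phi,\qquad p=\frac{PQ}{x},\quad w=\frac{Q^2}{x^2P}, \tag{2.5}$$
where a prime denotes $\partial_x$. This is the equation to which the WKB method was applied in [4], written in the variable $x$.

Normalizability means $\int w|\phi|^2dx<\infty$. For $c<1$ it selects $\phi\sim x^2$ at $x=0$ and $\phi\sim x^{-2}$ at infinity.

The Hamiltonian of the fluctuation contains no time derivative of the metric. Therefore (2.5) also gives the exact normal frequencies of the instantaneous Hamiltonian in the time dependent solution. We return to the meaning of this in Section 6.

## 3 Glueballs from bulk field fluctuations

In this section $0\le c<1$. The spectrum is discrete, as is seen from (3.7) below. The levels $m_n^2$ are the min-max values of
$$4\int p\,\phi'^2dx\Big/\int w\,\phi^2dx. \tag{3.1}$$
At each $x$, $p=(s^4-c^2)/x$ decreases with $c$ and $w$ increases strictly. The space of admissible $\phi$ does not depend on $c$. Hence every $m_n$ is strictly decreasing in $c$.

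### 3.1 Small $c$

At $c=0$ the levels are $m_n^2=4(n+1)(n+4)$ [4]. With $\xi=(x-1)/(x+1)$, the eigenfunctions are $(1-\xi^2)^2C_n^{5/2}(\xi)$, and $w\,dx=8\,d\xi/(1-\xi^2)^2$.

To first order in $c$, $p$ is unchanged and $w$ is multiplied by $1+\frac34c(1-\xi)^2$. The Gegenbauer recurrence gives $\langle\xi\rangle=0$ and $\langle\xi^2\rangle=\frac12-\frac{15}{2(2n+3)(2n+7)}$. Therefore
$$m_n^2=4(n+1)(n+4)\Big[1-\frac98\Big(1-\frac5{(2n+3)(2n+7)}\Big)c+O(c^2)\Big]. \tag{3.2}$$
In particular $m_0^2=16(1-\frac67c+\cdots)$, so the fit $16(1-c)$ is not exact.

### 3.2 The lowest mass

Let $0<c<1$ and take $\varphi=x^2/P^2$. Then $p\varphi'=2Q(\epsilon-x^2)/P^2$, and
$$(p\varphi')'=\frac4{P^3}\big[s(\epsilon-x^2)(P-2Q)-xPQ\big]=-\frac4{P^3}\big[\epsilon Q^2+c(x^2-\epsilon)^2\big].$$
In other words, $\varphi$ solves (2.5) with $m^2=16\epsilon$ up to a perfect square:
$$-4(p\varphi')'=16\Big[\epsilon+c\Big(\frac{x^2-\epsilon}{Q}\Big)^2\Big]w\varphi. \tag{3.3}$$

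**Lower bound.** Multiply (3.3) by the true ground state, which is positive, and integrate by parts twice. The boundary terms vanish. So $m_0^2/16$ is an average of the bracket in (3.3) with a positive weight, and $m_0^2>16\epsilon$.

**Upper bound.** Inserting $\varphi$ in (3.1) gives $m_0^2\le16\epsilon+16c\,\mathcal A/\mathcal B$, where
$$\mathcal A=\int_0^\infty\frac{x^2(x^2-\epsilon)^2}{P^5}dx,\qquad\mathcal B=\int_0^\infty\frac{x^2Q^2}{P^5}dx .$$
Let $M_i=\int_0^\infty x^iP^{-5}dx$. The substitution $x\to\epsilon/x$ gives $M_5=\epsilon M_3$ and $M_6=\epsilon^2M_2$. Integrating $(x^3/P^4)'$ gives $2M_3=3\epsilon M_2-5M_4$. It follows that
$$\mathcal A=2\epsilon(\epsilon M_2-M_4),\qquad\mathcal B=2(2+4\epsilon+\epsilon^2)M_2-2(6+\epsilon)M_4,$$
and hence
$$\epsilon^2\mathcal B-(2+4\epsilon+\epsilon^2)\mathcal A=4c\epsilon M_4>0.$$

We have proved, for all $0<c<1$,
$$\boxed{\,16\epsilon<m_0^2<16\epsilon\Big(1+\frac{c\,\epsilon}{2+4\epsilon+\epsilon^2}\Big)\,} \tag{3.4}$$
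The fraction is less than $1/15$, since $16\epsilon^2-11\epsilon+2>0$. So $m_0$ exceeds $4\sqrt{1-c}$ by less than 3.3 percent. The ratio of the two bounds tends to one at both ends of the phase, which explains the quality of the fit in [4]. The upper bound also reproduces the exact slope in (3.2).

### 3.3 All levels

Introduce $\sigma$ by $d\sigma=dy/N$. It runs over $(0,L)$, where
$$L=\frac12\int_0^\infty\frac{\sqrt Q}{P\sqrt x}\,dx,\qquad\kappa\equiv\frac\pi L .$$
For $f=\rho^{3/2}\phi$, equation (2.5) becomes $-\partial_\sigma^2f+Vf=m^2f$ with $V=\rho^{-3/2}\partial_\sigma^2\rho^{3/2}$. By (2.3),
$$\frac V{N^2}=\frac32+6ch^2+\frac34X^2+\frac32XY .$$
Using $XY\ge-|X|$, this is at least $\frac34+\frac34(1-|X|)^2$. Using $XY\le(1+X^2)/2$, it is at most $\frac{15}4-6h$. Thus
$$\tfrac34N^2\le V\le\tfrac{15}4N^2. \tag{3.5}$$

**Comparison of $N$.** Let $N_*=\kappa/\sin\kappa\sigma$. By (2.4),
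$$\partial_\sigma^2\log(N/N_*)=KN^2-N_*^2 .$$
Since $N$ grows as a multiple of $e^{|y|}$, the ratio $N/N_*$ tends to one at both ends.

We now argue as in [8]. At an interior minimum with $N/N_*<1$, the right hand side would be negative, which is impossible. At an interior maximum with $N/N_*>K_0^{-1/2}$, it would be positive, which is also impossible. Therefore
$$N_*^2\le N^2\le N_*^2/K_0. \tag{3.6}$$

Since $15/(4K_0)<70/9$, (3.5) and (3.6) give
$$\frac34\frac{\kappa^2}{\sin^2\kappa\sigma}\le V\le\frac{70}9\frac{\kappa^2}{\sin^2\kappa\sigma}. \tag{3.7}$$
The Pöschl-Teller potential $\gamma(\gamma-1)\kappa^2/\sin^2\kappa\sigma$ has the levels $(n+\gamma)^2\kappa^2$. Taking $\gamma=3/2$ and $\gamma=10/3$, we obtain for all $n$ and all $0\le c<1$
$$\boxed{\,n+\tfrac32\le m_nL/\pi\le n+\tfrac{10}3\,} \tag{3.8}$$
At fixed $c$, $V-\frac{15}4N_*^2$ is bounded, because the relative corrections at the two ends are $O(x)$ and $O(1/x)$. Hence $m_nL/\pi=n+\frac52+O(1/n)$ for large $n$.

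**The length $L$.** Put $e=\sqrt\epsilon$. We have
$$\int_0^\infty\frac{A+Bx}{P\sqrt x}dx=\frac{\pi(A/e+B)}{\sqrt{2+2e}},\qquad Q=\frac{1+e}2(x+2-e)^2+\frac{1-e}2(x-e)^2 .$$
Bound $Q$ from below by the first term, and use $\sqrt Q\le x+\sqrt{1+c}$ from above. This gives
$$1\le\Big(\frac{2eL}\pi\Big)^2\le\frac{1+e\sqrt{1+c}}{1+e}\le1+\frac{e(1-e)}2\le\frac98 .$$
With (3.8), we find
$$\tfrac{4\sqrt2}3\big(n+\tfrac32\big)\sqrt{1-c}\le m_n\le2\big(n+\tfrac{10}3\big)\sqrt{1-c}. \tag{3.9}$$
The whole tower collapses with the exponent $1/2$, uniformly in $n$.

## 4 Glueballs near the critical point

### 4.1 The limiting equation

Put $\delta=1-\sqrt c$, so that $P=(x+\delta)(x+2-\delta)$. The confinement phase has $\delta>0$, and in the deconfinement phase $\delta=-x_H$. Define
$$z=\frac x{x+\delta},\qquad v=1-z,\qquad m^2=8\delta\nu^2,$$
$$\alpha=(x+2-\delta)Q,\qquad\beta=\frac{Q^2}{x+2-\delta}.$$
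Then $p=\alpha/z$ and $w=\beta/[x^2(x+\delta)]$, and (2.5) is exactly
$$\partial_v\Big(\frac{\alpha v^2}{1-v}\partial_v\phi\Big)+\frac{2\beta\nu^2v}{(1-v)^2}\phi=0. \tag{4.1}$$
The range is $0<v<1$ for $\delta>0$, and $v<0$ for $\delta<0$. The boundary $x=\infty$ is at $v=0$.

As $\delta\to0$ at fixed $v$, we have $x\to0$, $\alpha\to4$ and $\beta\to2$. The limit of (4.1) is hypergeometric:
$$v(1-v)\partial_v^2\phi+(2-v)\partial_v\phi+\nu^2\phi=0. \tag{4.2}$$

This limit is not uniform at $v=0$, so the boundary condition there has to be derived. Let $u$ be the solution of (2.5) that is normalizable at infinity, with $-pu'\to1$. In Appendix A we prove that
$$u\to I_0F(-\nu,\nu;2;v),\qquad I_0=\int_0^\infty\frac{dx}{(x+2)(x^2+2x+2)}=\frac{\pi-2\log2}8 . \tag{4.3}$$
The convergence includes the $v$ derivative, and is locally uniform in $v$ and in complex $\nu$.

Let $\chi$ be the solution selected at the infrared end, and consider the constant
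$$W(\nu)=\delta\,p\,(u\chi'-\chi u')=-\frac{\alpha v^2}{1-v}(u\,\partial_v\chi-\chi\,\partial_vu). \tag{4.4}$$
If the limit of $\chi$ behaves as $A/v$ for $v\to0$, then $W\to4I_0A$.

### 4.2 Confinement side

Here $\chi=z^2(1+O(z))$. The coefficients $\alpha$ and $\beta$ are jointly analytic in $z$ and $\delta$ for $|z|\le3/4$ and small $\delta$. So this Frobenius solution converges to $z^2F(2-\nu,2+\nu;3;z)$. The connection formula at $z=1$ [10] gives
$$W(\nu)\to\frac{8I_0}{\Gamma(2-\nu)\Gamma(2+\nu)}. \tag{4.5}$$

The eigenvalues correspond to the zeros of the entire function $W$. The limit has simple zeros at $\nu=\pm2,\pm3,\dots$ and no others. By Hurwitz's theorem, the $n$-th level has
$$\nu_n\to j\equiv n+2 .$$

**Next order.** Let $\psi=F(-j,j;2;v)$, which is $z^2$ times a polynomial. It satisfies $-(\psi'/z)'=\delta j^2w\psi/\beta$. We also have the exact relation $\alpha/\beta=2-(x+\delta)^2/Q$.

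Multiply the equation for the eigenfunction $u$ by $\psi$ and integrate by parts twice. The only boundary term is $-pu'\psi|_\infty=1$, so
$$2\delta(\nu_n^2-j^2)\int_0^\infty wu\psi\,dx=1-\int_0^1(\partial_x\alpha)\,u\,\frac{\partial_z\psi}z\,dz-\delta j^2\int_0^\infty\frac{(x+\delta)^2}Qwu\psi\,dx. \tag{4.6}$$

Appendix A gives $|u|\le\mathrm{const}\cdot z^2/(1+x)^2$, uniformly in $\delta$. The last integrand is then at most $\mathrm{const}/[(x+\delta)(1+x)]$, so the last term is $O(\delta\log\delta)$.

On the left, $\delta^2w\,dx=\beta v\,dz/z^2$ and $(1+x)v\le1$. The same bound on $u$ therefore allows dominated convergence in the other two integrals. Using $\partial_x\alpha\to6$ and Appendix B,
$$\delta^2\int_0^\infty wu\psi\,dx\to\frac{I_0}{j(j^2-1)},\qquad\int_0^1(\partial_x\alpha)\,u\,\frac{\partial_z\psi}z\,dz\to\frac{3I_0j^2}{j^2-1}.$$
Hence $\nu_n^2-j^2=\frac\delta2[\,j(j^2-1)/I_0-3j^3\,]+o(\delta)$. Since $\delta=\epsilon/2+\epsilon^2/8+\cdots$, we find for each $n$
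$$\boxed{\,m_n^2=4j^2\epsilon+\Big[\frac{8j(j^2-1)}{\pi-2\log2}-3j^3+j^2\Big]\epsilon^2+o(\epsilon^2),\qquad j=n+2\,} \tag{4.7}$$

For $n=0$ the bracket is about $7.35$. It lies between $0$ and $8$, as required by the independent result (3.4).

The critical spectrum is not a rescaling of the one at $c=0$. The numbers $(n+2)^2$ and $(n+1)(n+4)$ agree only for $n=0$, so the law $m^2(c)\approx(1-c)\,m^2(0)$ is special to the ground state.

**Spatial momentum.** A fixed momentum $q$ adds $q^2P\phi/x^2$ to the left hand side of (2.5). The bound on $u$ gives $\int Pu^2x^{-2}dx=O(\log\delta)$, while $\int wu^2dx$ is of order $\delta^{-2}$. By min-max, each squared frequency rises by at most $O(q^2\epsilon^2|\log\epsilon|)$. The leading term of (4.7) therefore holds at every fixed momentum.

### 4.3 Deconfinement side

Now $x>x_H$, and we write $\omega$ for $m$. By (2.2) we may set $\omega=2\pi iT\nu$. The exponents of (2.5) at $x_H$ are $\pm\nu$, and $w$ has a simple pole there.

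For real $\omega$, no solution is normalizable at $x_H$. For non-real $\omega$, a normalizable solution would make $\omega^2$ equal to the positive quotient (3.1), taken with absolute squares. This is a contradiction. So for every $c>1$ there is neither a glueball state nor a growing mode.

**Quasi-normal modes.** Following the usual prescription [11], we take the ingoing solution $\chi=(-v)^{-\nu}(1+O(1/v))$. The quasi-normal frequencies are the poles of the Green function, which is proportional to $\chi(x_<)u(x_>)/W$.

The Frobenius recursion in $1/v$ has the denominators $i(i+2\nu)$, $i=1,2,\dots$. Thus $\chi/\Gamma(1+2\nu)$ is entire in $\nu$ and depends continuously on $\delta$. The limit of $\chi$ is $(-v)^{-\nu}F(\nu,\nu-1;1+2\nu;1/v)$. The connection formula at infinite argument [10] gives
$$\widehat W(\nu)\equiv\frac{W(\nu)}{\Gamma(1+2\nu)}\to-\frac{4I_0}{\Gamma(\nu)\Gamma(\nu+2)}. \tag{4.8}$$

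Every pole of the Green function is a zero of $\widehat W$. Conversely, every zero of $W$ is a pole, because neither $\chi$ nor $u$ vanishes identically. We obtain three statements as $c\downarrow1$.

1. In any bounded region of $\omega/T$, the poles can accumulate only at $\nu=0,-1,-2,\dots$.
2. The limit of $W$ has a simple zero at each $\nu=-(n+2)$. By the argument principle $W$ has a zero nearby, so there are poles at
$$\omega_n=-2\pi iT\,[\,n+2+o(1)\,]. \tag{4.9}$$
3. Exactly one pole tends to $\nu=0$. Its $\nu$ is real, since $\widehat W$ is real on the real axis.

The frequencies (4.9) are the continuation of the leading term of (4.7) to $\epsilon<0$. This establishes the connection between glueballs and quasi-normal modes suggested in [4]. We make no claim about whether there is a pole near $\nu=-1$.

**The slow mode.** At $\nu=0$ we have $\chi=1$ and $-pu'=1$, so $\widehat W(0)=\delta$ exactly. By (4.8), $\widehat W(\nu)=\delta-4I_0\nu(1+o(1))$ when $\delta$ and $\nu$ both tend to zero. The zero is at $\nu\simeq\delta/(4I_0)$, where $\delta=-\pi^2T^2/2$. Restoring $\lambda$, we obtain $\omega=-i\Gamma$ with
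$$\boxed{\,\Gamma=\frac{8\pi^3}{\pi-2\log2}\,\frac{T^3}{|\lambda|}\,(1+o(1))\,} \tag{4.10}$$
This mode has no partner among the glueballs. Its lifetime diverges as $(c-1)^{-3/2}$, whereas the lifetimes in (4.9) diverge as $(c-1)^{-1/2}$.

### 4.4 Time dependent $\lambda$

For a general scale factor with $\lambda(t)<0$, choose units with $|\lambda|=4$ at the time considered. The only change in (2.1) is [7]
$$P=(x+1)(x+b)-c,\qquad b=1+\frac{a_0\dot\lambda}{\dot a_0\lambda}.$$
The critical line is $b=c$. Let $b$ and $c$ tend to a point $c_*>0$ on it, and write $P=(x+\delta)(x+x_1)$. Then $\delta x_1=b-c$ and $x_1\to1+c_*$.

Replace $2-\delta$ by $x_1$ in $\alpha$ and $\beta$. Set $m^2=4\delta\eta\nu^2$, where $\eta$ is the value of $\alpha/\beta$ at $x=-\delta$. Then $\eta\to1+c_*$, and $(2\pi T)^2=-4\delta\eta$ for $\delta<0$.

The limit (4.2) and the estimates of Appendix A are unchanged. In (4.5) and (4.8) the constant $4I_0$ becomes $(1+c_*)^2I_*$, where
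$$I_*=\int_0^\infty\frac{dx}{(x+1+c_*)[(1+x)^2+c_*]} .$$
Hence (4.9) still holds, and
$$m_n^2\simeq4(n+2)^2(b-c),\qquad\Gamma\simeq\frac{2\pi^3T^3}{(1+c_*)^3I_*}. \tag{4.11}$$
The ratios $2:3:4:\cdots$ and the power $T^3$ are the same along the whole critical line.

## 5 Glueballs as rotating closed strings

We return to constant $\lambda$ and $0\le c<1$. Let $\tau$ be the fundamental string tension, $l$ the proper length along the string, and $\varpi$ the magnitude of the momentum per unit length. The Nambu-Goto energy and the spin satisfy
$$E=\oint N\sqrt{\tau^2+\varpi^2}\,dl,\qquad J\le\oint D\varpi\,dl, \tag{5.1}$$
where $D$ is the norm of the rotational Killing vector.

We consider closed strings that meet the rotation axis at two points dividing their length $4\ell$ in half. The symmetric folded strings are of this kind. Let $E(J;c)$ be the infimum of the energy over such configurations with spin at least $J$.

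**The redshift.** Direct expansion gives
$$N^2=4\epsilon+\frac{(x^2+2cx-\epsilon)^2+4c\epsilon x^2}{xQ}.$$
The positive root of $x^2+2cx=\epsilon$ satisfies $x\le\epsilon$, and there $Q=2+2\epsilon x\ge2$. Therefore
$$4\epsilon\le N_{\min}^2\le4\epsilon\big(1+\tfrac12c\epsilon\big). \tag{5.2}$$

**Lower bound.** We have $D=a_0\rho\sinh d$, where $d$ is the distance from the axis in the unit $H^3$. Using $X^2\le1-4h$, $h\le1/4$ and $a_0\le1/2$,
$$|\nabla D|^2=1+D^2\Big(X^2+\frac h{a_0^2}\Big)\le1+\frac{D^2}{4a_0^2}.$$
Thus $D\le D_0(l)\equiv2a_0\sinh(l/2a_0)$ on each quarter of the string, with $l$ measured from the axis.

At $c=0$, a straight folded string at $r=1$ has $N=2$ and $D=D_0(l)$ exactly. Give it the same $\ell$, and an azimuthal momentum equal to the average of $\varpi(l)$ over the four quarters. Its spin is at least $J$. By convexity its energy is at most $2E/N_{\min}$. Hence $E(J;c)\ge\frac12N_{\min}E(J;0)$.

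**Upper bound.** Place a straight folded string at the minimum of $N$, with azimuthal momentum $\varpi=\tau l/\sqrt{\ell^2-l^2}$. Its energy is $2\pi\tau\ell N_{\min}$. Its spin is at least $\pi\tau\ell^2$, since $D\ge l$.

Together with (5.2), these bounds give for every spin
$$\sqrt{1-c}\;E(J;0)\le E(J;c)\le N_{\min}\sqrt{4\pi\tau J}. \tag{5.3}$$

**Regge tension.** As $J\to0$ at fixed $c$, nearly minimizing strings have $\ell\le E/(4\tau N_{\min})\to0$. So $D\le l(1+o(1))$ on them. Integrating the inequality
$$\sqrt{\tau^2+\varpi^2}\ge\frac l\ell\varpi+\tau\sqrt{1-l^2/\ell^2}$$
gives
$$\frac E{N_{\min}}\ge(1-o(1))\frac J\ell+\pi\tau\ell\ge(1-o(1))\sqrt{4\pi\tau J}.$$
Thus $E^2/J\to4\pi\tau N_{\min}^2$. Define the tension $k$ by the initial slope, $J\simeq E^2/(8k)$. By (5.2),
$$\boxed{\,1-c\le\frac{k(c)}{k(0)}\le(1-c)\Big[1+\frac{c(1-c)}2\Big]\,} \tag{5.4}$$
The linear dependence fitted in [4] is again a lower bound, and it becomes exact as $c\to1$.

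## 6 Summary and Discussion

The two numerical laws of [4] have been replaced by the inequalities (3.4) and (5.4), which hold throughout the confinement phase. The excited glueballs obey the uniform bounds (3.8), and their expansions at the two ends of the phase are (3.2) and (4.7). At the transition the tower becomes equally spaced, and it continues into the quasi-normal frequencies (4.9). A new mode with $\Gamma\propto T^3$ appears on the deconfinement side and outlives all of these.

These are statements about the quasi-static model of [4], or equivalently about the instantaneous Hamiltonian of the FRW foliation. The full time dependent solution is locally a static topological black hole, whose event horizon differs from the surface $N=0$ [2]. Near the transition the frequencies found here are much smaller than $\sqrt{|\lambda|}$, which sets the rate of the cosmological evolution. We therefore do not claim that a fluctuation follows these modes adiabatically in the expanding universe. Its real-time passage through $c=1$ is a separate problem.

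## Appendix

### A Convergence of the normalizable solution

Let $\nu$ lie in a compact set and let $|\delta|$ be small. The symbols $\lesssim$ and $\asymp$ refer to constants independent of $\delta$ and $x$. Put $I(x)=\int_x^\infty dx'/p$. For $x\ge2|\delta|$,
$$p\asymp(1+x)^3,\qquad I\asymp(1+x)^{-2},\qquad w\asymp(1+x)^3/x^3 .$$

Writing $u=Ig$, equation (2.5) and the condition at infinity are equivalent to
$$g(x)=1-2\delta\nu^2\int_x^\infty\Big(1-\frac{I(x')}{I(x)}\Big)I(x')w(x')g(x')\,dx'. \tag{A.1}$$
Here $0\le1-I(x')/I(x)\lesssim\min(1,x')$, so the kernel is $\lesssim1/x'^2$. The Volterra iteration converges to a function entire in $\nu$, and gives
$$|u(x)-I(x)|\lesssim I(x)\frac{|\delta|}x=I(x)\frac{|v|}{1-v}\qquad(x\ge2|\delta|). \tag{A.2}$$

Fix a small $v\ne0$. Then $I(x)\to I_0$ by dominated convergence. By (A.2), the functions $u$ are bounded on a fixed $v$ interval. They solve (4.1), whose coefficients converge smoothly on compact subsets of the range of $v$.

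Every sequence with $\delta\to0$ and convergent $\nu$ therefore has a subsequence on which $u$ converges, with its derivative, to a solution of (4.2). By (A.2) this solution is $I_0+O(v)$. The second solution of (4.2) diverges as $1/v$, so the limit is $I_0F(-\nu,\nu;2;v)$. Since the limit is unique, (4.3) follows.

Now let $\delta>0$ and $\nu=\nu_n$. Then $u$ is a multiple of $\chi$. The multiple stays bounded, because both functions converge and the limit of $\chi$ is not zero. Thus $|u|\lesssim z^2$ for $z\le2/3$, that is, for $x\le2\delta$. With (A.2), this gives $|u|\lesssim z^2/(1+x)^2$ for all $x>0$.

### B Two integrals

By Euler's transformation, $\psi=z^2G(z)$, where $G=P_n^{(1,2)}(2z-1)/(n+1)$ is a Jacobi polynomial. It has $G(1)=1$ and $\partial_zG(1)=(j^2-4)/2$. The standard Jacobi norm [10] gives
$$\int_0^1\frac{v\,\psi^2}{z^2}dz=\frac1{2j(j^2-1)}. \tag{B.1}$$

The polynomial $G$ is orthogonal to those of lower degree with the weight $z^2(1-z)$. So any polynomial $S$ of degree at most $n$ satisfies
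$$\int_0^1z^2GS\,dz=\mu S(1),\qquad\mu=\int_0^1z^2G\,dz .$$
Applying this to $\int_0^1\partial_z(z^3G^2)\,dz=1$ gives $\mu=1/(j^2-1)$. Taking $S=2G+z\partial_zG$ then gives
$$\int_0^1\frac{\psi\,\partial_z\psi}z\,dz=\frac{j^2}{2(j^2-1)}. \tag{B.2}$$

## References

[1] J. Erdmenger, K. Ghoroku and R. Meyer, "Holographic (de)confinement transitions in cosmological backgrounds", Phys. Rev. D 84 (2011) 026004, arXiv:1105.1776.

[2] J. Erdmenger, K. Ghoroku, R. Meyer and I. Papadimitriou, "Holographic cosmological backgrounds, Wilson loop (de)confinement and dilaton singularities", arXiv:1205.0677.

[3] K. Ghoroku, M. Ishihara and A. Nakamura, "AdS$_5$ with two boundaries and holography of $\mathcal N=4$ SYM theory", arXiv:1310.2007.

[4] K. Ghoroku, M. Ishihara, A. Nakamura and F. Toyoda, "Glueball instability and thermalization driven by dark radiation", arXiv:1407.3046.

[5] K. Ghoroku et al., "Chiral symmetry of SYM theory in hyperbolic space at finite temperature", arXiv:1502.04811.

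[6] K. Ghoroku and M. Ishihara, "Entanglement temperature for the excitation of SYM theory in (de)confinement phase", arXiv:1506.06474.

[7] K. Ghoroku, R. Meyer and F. Toyoda, "Holographic cosmology and phase transitions of SYM theory", arXiv:1706.07889.

[8] L. V. Ahlfors, "An extension of Schwarz's lemma", Trans. Amer. Math. Soc. 43 (1938) 359.

[9] T. Faulkner, H. Liu, J. McGreevy and D. Vegh, "Emergent quantum criticality, Fermi surfaces, and AdS$_2$", arXiv:0907.2694.

[10] NIST Digital Library of Mathematical Functions, Sections 15.4, 15.8 and 18.3.

[11] G. T. Horowitz and V. E. Hubeny, "Quasinormal modes of AdS black holes and the approach to thermal equilibrium", Phys. Rev. D 62 (2000) 024027, arXiv:hep-th/9909056.
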